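\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\renewcommand{\k}{\mathfrak k}
\newcommand{\W}{\mathcal W}
\newcommand{\Dir}{\mathcal D}
\newcommand{\Dom}{\mathfrak D}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The covariant curl with critical curvature]{The covariant operator curl with curvature of critical decay: spectrum and scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the spectral type of the operator curl attached to a nonabelian connection over $\R^3$ under assumptions on the curvature $F$ alone. The operator is unitarily equivalent to the usual curl if $F$ is small in weak $L^{3/2}$, and to the direct sum of the usual curl and a finite Hermitian matrix for every $F\in L^{3/2}$. The exponent in the smallness condition is optimal, and the matrix may have nonzero eigenvalues. For short range connections of any size we also prove completeness of the wave operators.
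\end{abstract}

\maketitle

\section*{Introduction}

On divergence free fields in $\R^3$ the operator curl has Lebesgue spectrum of infinite multiplicity filling the real line. Sevostyanov \cite{Se} associated to a connection $A$ with curvature $F$ an operator $X_A$, the compression of the covariant curl to the kernel of the covariant divergence. He also introduced a larger operator $S_A$, modelled on the treatment of the Maxwell operator in \cite{BS}. He proved that the wave operators of the pair $S_0,S_A$ are unitary, and that $X_A$ is unitarily equivalent to $X_0=\curl$, when
\begin{equation}\label{old}
|F|\le\eps(1+|x|^2)^{-\nu},\qquad |A|\le\eps(1+|x|^2)^{-\nu/2}
\end{equation}
with $\nu>3$ and $\eps$ small. We know of no later improvement of this theorem. More is known about differential operators with abelian gauge group. For them smoothing estimates hold if the field is small in radially weighted norms \cite{FV,BDF}, restriction estimates hold under pointwise decay of the potential \cite{DY}, and zero modes require a field with large $L^{3/2}$ norm \cite{FL}. These results do not apply to $X_A$, which is nonlocal.

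Here we show that the second condition in (\ref{old}) is not needed for unitary equivalence, and that the first can be replaced by smallness of $F$ in weak $L^{3/2}$. This hypothesis is invariant under gauge transformations, translations and dilations. We then drop smallness. For every $F\in L^{3/2}$ the operator $X_A$ is equivalent to the direct sum of $X_0$ and a finite matrix. The same holds with a compact operator in place of the matrix for a class containing all bounded $F=O(|x|^{-2})$. These statements form Theorem \ref{main}. If moreover $A$ is of short range, the wave operators exist and are complete (Theorem \ref{wave}).

Together with the examples of Section \ref{sharp} this settles the range of $\nu$ in (\ref{old}): unitary equivalence follows exactly when $\nu\ge1$, and existence of the wave operators exactly when $\nu>1$. We also construct a smooth compactly supported connection for which $X_A$ has a nonzero embedded eigenvalue. We do not decide whether the compact summand can act in an infinite dimensional space.

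The main tool is an a priori bound for approximate solutions of the Helmholtz equation (Proposition \ref{patch}). Its linear part uses Morawetz multipliers as in \cite{PeV,FV}. Its bilinear part is a stationary counterpart of the interaction Morawetz inequalities \cite{CKSTT,CGT,PlV,CCL}. It is related to Serre's determinant estimates for positive tensors \cite{Ser} and, for exact solutions, to the identities of \cite{BV,BN}. In place of Uhlenbeck's gauges \cite{U} we use radial gauges averaged over their centre, an averaging borrowed from \cite{IL}.

\section{Setup}

Let $\k$ be the Lie algebra of a compact semisimple group, and give its complexification $\g$ the Hermitian product induced by minus the Killing form. A connection is a $\k$-valued 1-form $A$ on $\R^3$ with coefficients in $W^{1,2}_{loc}$. Its curvature is $F=dA+\frac12[A\wedge A]$. We put $D_j=\partial_j+\ad A_j$, and obtain $d_A$, $\curl_A$, $\dv_A$ from the gradient, curl and divergence by replacing $\partial_j$ with $D_j$.

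The norm of $L^p(\Omega)$ is written $\|\cdot\|_{p,\Omega}$. We omit $\Omega=\R^3$, and $\|\cdot\|=\|\cdot\|_2$. For sequences indexed by $\mathbb Z^3$, $\|\cdot\|_p$ is the $\ell^p$ norm. Further, $B_y(R)$ is the ball with centre $y$ and radius $R$, $B(R)=B_0(R)$, $Q_n$ is the unit cube with centre $n\in\mathbb Z^3$, $\la x\ra=(1+|x|^2)^{1/2}$ and $\Delta=\sum\partial_j^2$. The symbol $\lesssim$ hides a constant, which is called absolute if it depends on $\k$ only. We always assume that the weak $L^{3/2}$ norm
$$
\|F\|_*=\sup_{t>0}\,t\,|\{|F|>t\}|^{2/3}
$$
is finite. The H\"older and Young inequalities in Lorentz spaces \cite{O} are used freely.

For $\g$-valued forms of any degree let
$$
\W_A=\{u\in L^2:Du\in L^2\},\qquad \dot\W_A=\{u\in L^6:Du\in L^2\}.
$$
Since $A\in L^6_{loc}$, both spaces agree locally with $W^{1,2}$, and $C_c^\infty$ is dense in both. The inequality $|\nabla|u||\le|Du|$ and the Sobolev embedding into $L^{6,2}$ give
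\begin{equation}\label{sob}
\|u\|_6\lesssim\|Du\|,\qquad \int|V||u|^2\lesssim\|V\|_*\|Du\|^2,\qquad u\in\dot\W_A.
\end{equation}

Let $\mathcal H^0,\mathcal H^1$ be the $L^2$ spaces of $\g$-valued 0-forms and 1-forms. The operator $d_A:\mathcal H^0\to\mathcal H^1$ with domain $\W_A$ is closed and injective, and $\dv_A=-d_A^*$. Put $H_A=d_A^*d_A$. We denote by $P_A$ the orthogonal projector onto $\Ker\dv_A$. Its kernel is $d_A\dot\W_A$. As $d_A^2=\ad F$, we have for $\omega,\psi\in\dot\W_A$
\begin{equation}\label{cd}
|\la\curl_A\omega,d_A\psi\ra|\lesssim\int|F||\omega||\psi|,\qquad
\|(1-P_A)\curl_A\omega\|^2\lesssim\|F\|_*\int|F||\omega|^2 .
\end{equation}

The operators of \cite{Se} are
$$
X_A=P_A\curl_A,\qquad
S_A=\begin{pmatrix}P_A\curl_AP_A&-d_A\\ \dv_A&0\end{pmatrix}=X_A\oplus Y_A .
$$
Here $X_A$ acts in $\Ker\dv_A$ with domain $\Dom(X_A)=\W_A\cap\Ker\dv_A$, while $Y_A(\eta,u)=(-d_Au,\dv_A\eta)$ acts in $\Ker P_A\oplus\mathcal H^0$ with its natural domain. By the polar decomposition of $d_A$, the operator $Y_A$ is selfadjoint and
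\begin{equation}\label{Y}
Y_A\cong H_A^{1/2}\oplus(-H_A^{1/2}),
\end{equation}
where $\cong$ denotes unitary equivalence.

For $\omega\in\Dom(X_A)$ there is a unique $\phi\in\dot\W_A$, the \emph{pressure} of $\omega$, with $\curl_A\omega=X_A\omega+d_A\phi$. Taking the divergence and using Kato's inequality we get $-\Delta|\phi|\lesssim|F||\omega|$. The maximum principle then gives
\begin{equation}\label{press}
|\phi|\lesssim|x|^{-1}*(|F||\omega|).
\end{equation}

For real $\lambda\ne0$ let $A^\lambda_j(x)=\lambda^{-1}A_j(x/\lambda)$. The curvature of $A^\lambda$ is $\lambda^{-2}F(x/\lambda)$ and has the same norm $\|\cdot\|_*$ as $F$. The substitution $u\mapsto u(\cdot/\lambda)$ in each component turns $X_A$ into $\lambda X_{A^\lambda}$ and $H_A$ into $\lambda^2H_{A^\lambda}$.

\section{Wave operators and spectral multiplicity}

We need two facts about a selfadjoint operator $T$ in a separable Hilbert space. Its spectral measure is denoted by $\E_T$. A $T$-bounded operator $G$ with values in another Hilbert space is \emph{$T$-smooth} on a compact interval $I$ if $\|G\E_T(I')\|^2\le C|I'|$ for all intervals $I'\subset I$. The first fact is the theorem of Kato and Lavine.

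\begin{proposition}\label{KL}{\bf(\cite{RS}, Theorems XIII.25, XIII.31; \cite{Y}, Chapter 4)}
Let $T,T_0$ be selfadjoint operators in one space, let $G$ be $T$-bounded and $G_0$ be $T_0$-bounded, and let
$$
|\la Tu,u_0\ra-\la u,T_0u_0\ra|\le C\|Gu\|\|G_0u_0\|,\qquad u\in\Dom(T),\ u_0\in\Dom(T_0).
$$
Suppose that $\R$ is covered, up to a null set, by countably many compact intervals on which $G$ is $T$-smooth and $G_0$ is $T_0$-smooth. Then the wave operators of the pair $T_0,T$ exist and are complete.
\end{proposition}

The usual hypothesis is that the form equals $\la Gu,G_0u_0\ra$. Ours reduces to it after $G$ is multiplied by a bounded operator.

The second fact will replace wave operators when these do not exist.

\begin{lemma}\label{mult}
Let $T$ be absolutely continuous on a compact interval $I$, and let $h_j$ be vectors such that
$$
\Big\|\E_T(I')\sum t_jh_j\Big\|^2\le C|I'|\,\|t\|_{\ell^{6/5}}^2
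$$
for all intervals $I'\subset I$ and all finite sums. Suppose that the spectral measures $\mu_j$ of $h_j$ converge vaguely to an absolutely continuous measure $\mu$. If the multiplicity of $T$ is finite, possibly zero, on a Borel set $\Sigma\subset I$, then $\mu(\Sigma)=0$.
\end{lemma}

\begin{proof}
Diagonalize $T$ on $I$ by a direct integral with respect to Lebesgue measure. For almost every $\lambda$ we have $\|\sum t_jh_j(\lambda)\|^2\le C\|t\|^2_{\ell^{6/5}}$, first for rational $t$ and then for all $t$. If the fibre at $\lambda$ is finite dimensional, duality gives $\sum\|h_j(\lambda)\|^6<\infty$. Hence $\mu_j(\Sigma)\to0$ by dominated convergence. On the other hand, the densities of $\mu_j$ on $I$ are uniformly bounded, so vague convergence implies $\mu_j(\Sigma)\to\mu(\Sigma)$.
\end{proof}

\section{Selfadjointness: comparison with an elliptic operator}

On pairs $\Psi=(\omega,\phi)$ consisting of a 1-form and a 0-form consider
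$$
\Dir_A\Psi=(\curl_A\omega-d_A\phi,\ \dv_A\omega)=\sum\gamma_jD_j\Psi .
$$
The $\gamma_j$ are anticommuting, skew-symmetric, orthogonal $4\times4$ matrices, and $\Dir_0=S_0$. If $\phi$ is the pressure of $\omega$, then $\Dir_A\Psi=(X_A\omega,0)$. Integration by parts gives
\begin{equation}\label{weitz}
|\la\Dir_A\Psi,\Dir_A\Psi'\ra-\la D\Psi,D\Psi'\ra|\lesssim\int|F|(|\omega||\Psi'|+|\Psi||\omega'|).
\end{equation}
We call $A$ \emph{$\Lambda$-admissible} if $\|F\|_*\le\Lambda$ and
\begin{equation}\label{adm}
\|D\Psi\|\le2\|\Dir_A\Psi\|+\Lambda\|\omega\|,\qquad\omega\in\W_A,\ \phi\in\dot\W_A .
\end{equation}
In that case $A^\lambda$ is $\Lambda\max(1,|\lambda|^{-1})$-admissible.

For $\Psi'=\Psi$ the right side of (\ref{weitz}) is at most $C\|F\|_*^{1/2}\||F|^{1/2}\omega\|\|D\Psi\|$. So (\ref{adm}) holds without its last term if $\|F\|_*$ is small. A connection is also admissible, for some $\Lambda$, if
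\begin{equation}\label{H}
\|F\|_*<\infty,\qquad\int_{|F|>1}|F|^{3/2}<\infty ,
\end{equation}
because then $\int|F||\omega|^2\le\eta\|D\omega\|^2+C_\eta\|\omega\|^2$ for every $\eta>0$.

\begin{lemma}\label{ell}
Let $A$ be $\Lambda$-admissible.

(i) If $\Psi,\Dir_A\Psi\in L^2$, then $\Psi\in\W_A$. The operators $X_A$ and $S_A$ are selfadjoint.

(ii) If $\Phi\in W^{1,2}_{loc}$ and $|\Dir_A\Phi|\le|\Phi|+G$, then
\begin{equation}\label{loc}
\|\Phi\|_{6,Q_n}+\|D\Phi\|_{2,Q_n}\le C_\Lambda\big(\|\Phi\|_{1,B_n(2)}+\|G\|_{2,B_n(2)}\big).
\end{equation}
The same holds, with an absolute constant, if $\Phi\in\Dom(H_A)$ and $|H_A\Phi|\le|\Phi|+G$.
\end{lemma}

\begin{proof}
(i) A potential in $L^6$ is infinitesimally $\Dir_0$-bounded. Truncating $A$ and using the Kato--Rellich theorem, we find that $\chi\Psi\in W^{1,2}$ for every $\chi\in C_c^\infty$. Apply (\ref{adm}) to $\chi\Psi$ and let $\chi\to1$. This proves the first claim, so $\Dir_A$ is selfadjoint on $\W_A$.

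Consequently, for $f\in\Ker\dv_A$ and $0<\eta<1$ the equation $\Dir_A\Psi\pm i(\omega,\eta\phi)=(f,0)$ has a solution in $\W_A$. It satisfies $\|\omega\|^2+\eta\|\phi\|^2\le\|f\|\|\omega\|$. Thus $\eta\phi\to0$ as $\eta\to0$, and $\|\omega\|+\|D\Psi\|$ stays bounded by (\ref{adm}). A weak limit satisfies $\omega\in\Dom(X_A)$ and $(X_A\pm i)\omega=f$. Since $X_A$ is symmetric, it is densely defined and selfadjoint.

(ii) Take $\chi\in C_c^\infty(B_n(2))$ with $0\le\chi\le1$ and $\chi=1$ on $Q_n$. Then $\|D(\chi^3\Phi)\|\lesssim\|\chi^2\Phi\|+\|\chi G\|$. In the first case this follows from (\ref{adm}). In the second it follows from the identity
\begin{equation}\label{cacc}
\|D(\zeta u)\|^2={\rm Re}\la d_Au,d_A(\zeta^2u)\ra+\|u\nabla\zeta\|^2
\end{equation}
with $\zeta=\chi^3$. Now use $\|\chi^2\Phi\|\le\|\chi^3\Phi\|_6^{3/5}\|\Phi\|_{1,B_n(2)}^{2/5}$ and (\ref{sob}).
\end{proof}

\section{Approximate solutions of the unperturbed equation}

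This section concerns local solutions of the Helmholtz equation which nearly agree on overlaps, up to constant unitary matrices. For a sequence $\alpha$ put $\alpha_n^*=\sum_{|m-n|\le3}\alpha_m$. For $R\ge1$ put
$$
w_n=\min(\la n\ra,R)^{1/2}.
$$
Then $w=1$ if $R=1$, and always
\begin{equation}\label{w}
w_n\le w_m\big(1+|n-m|^{1/2}\la m\ra^{-1/2}\big).
\end{equation}

\begin{proposition}\label{patch}
For $n\in\mathbb Z^3$ let $v_n:B_n(5)\to\mathbb C^d$ satisfy $(\Delta+1)v_n=0$, and put $\alpha_n=\|v_n\|_{1,Q_n}$. Suppose that for $|m-n|\le3$ there are unitary matrices $U_{nm}$ with
$$
\|v_n-U_{nm}v_m\|_{1,B_n(2)}\le\delta_n,
$$
and that $\alpha,\delta\in\ell^2$. Then for $q>5$ and $R\ge1$
$$
\|w\alpha\|_q^2+\sum_{|n|\le R}\alpha_n^2\le C_{q,d}\sum_nw_n^2\,\delta_n(\alpha_n^*+\delta_n).
$$
\end{proposition}

\begin{proof}
Write $e_n=\delta_n(\alpha_n^*+\delta_n)$.

\emph{Step 1: a conservation law.} Take a partition of unity $\chi_n=\chi(\cdot-n)$, where $0\le\chi\in C_c^\infty(B(1))$ is positive on $\overline{Q_0}$. Set
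$$
\rho=\sum\chi_n|v_n|^2,\qquad M_{jk}=\sum\chi_n{\rm Re}(\partial_jv_n,\partial_kv_n),\qquad\sigma={\rm tr}\,M.
$$
The matrix $M$ is positive semidefinite. Define $g,h$ by
\begin{equation}\label{law}
\dv M=\tfrac14\nabla\Delta\rho+g,\qquad\sigma=\rho+\tfrac12\Delta\rho+h .
\end{equation}
If $\rho,M$ are formed from a single solution, then $g=h=0$. The hypothesis gives $\|v_n\|_{1,B_n(2)}\lesssim\alpha_n^*+\delta_n$. By interior estimates, each derivative of $v_n$ is $O(\alpha_n^*+\delta_n)$ on $Q_n$, and each derivative of $v_n-U_{nm}v_m$ is $O(\delta_n)$ there. So on $Q_n$ the functions $\rho,M$ differ by $O(e_n)$ in $C^3$ from those formed from $v_n$ alone. Hence
$$
|g|+|h|\lesssim e_n\ \text{ on }Q_n,\qquad\alpha_n^2\lesssim\int_{Q_n}\rho .
$$
All derivatives of $\rho$ and $M$ are integrable. For a bounded vector field $Y$ with $\nabla Y\in L^1+L^\infty$ we therefore have
\begin{equation}\label{test}
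\int M:\nabla Y=-\int g\cdot Y+\frac14\int\Delta\rho\,\dv Y ,
\end{equation}
where $M:\nabla Y=\sum M_{jk}\partial_jY_k$.

\emph{Step 2: the linear estimate.} Take $Y=\nabla\theta$ with $\theta=(R^2+|x-y|^2)^{1/2}$. We have
$$
\nabla^2\theta\ge R^2\theta^{-3},\qquad\Delta^2\theta=-15R^4\theta^{-7},\qquad\Delta\theta^{-3}=6\theta^{-5}-15R^2\theta^{-7}.
$$
Thus (\ref{test}) and (\ref{law}) give
$$
\int R^2\theta^{-3}\big(1+3\theta^{-2}-\tfrac{15}4R^2\theta^{-4}\big)\rho\le\int|g||\nabla\theta|+R^{-1}\int|h| .
$$
The bracket is at least $1/4$. So for all $y\in\R^3$ and $R\ge1$
\begin{equation}\label{morrey}
\int_{B_y(R)}\rho\lesssim\sum_n\min(\la n-y\ra,R)\,e_n .
\end{equation}
With $y=0$ this proves the required bound for $\sum_{|n|\le R}\alpha_n^2$, and equally for $\sum_{|n|\le R+6}\alpha_n^2$.

\emph{Step 3: the bilinear estimate.} Put $\mathcal E=\sum e_n$. Choose a nonnegative Schwartz function which is positive on $\overline{B(2)}$ and has Fourier transform supported in $B(1)$. In this step and the next we replace $\rho,M,g,h$ by their convolutions with it. This preserves positivity, (\ref{law}), (\ref{test}) and the bounds $\|g\|_1+\|h\|_1\lesssim\mathcal E$ and $\int_{B_y(R)}\rho\lesssim R\mathcal E$. Moreover, now $\alpha_n^2\lesssim\rho$ on $Q_n$. We claim that
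\begin{equation}\label{inter}
J:=\Big(\int|k||\hat\rho(k)|^2dk\Big)^{1/2}\lesssim\mathcal E .
\end{equation}
Note that $\int|\hat\rho|\lesssim J$. Note also that the Fourier transform of $|z|^{-2}$ is a positive multiple of $|k|^{-1}$, and that of $z/|z|^2$ is $O(|k|^{-2})$.

We shall use (\ref{test}) with the field
$$
Z_j=\sum_l(\sigma\delta_{jl}-M_{jl})*\frac{z_l}{|z|^2},
$$
and we first bound this field. Fix $y$, and write $z=x-y$ and $\hat z=z/|z|$. For $Y=\hat z$ formula (\ref{test}) gives
$$
\int\frac{\sigma-M\hat z\cdot\hat z}{|z|}\,dx+2\pi\rho(y)\le\|g\|_1 ,
$$
and the integrand is nonnegative. Next let $Y=(\hat z\cdot e)\hat z$ with a unit vector $e$. Then $\dv Y=2z\cdot e/|z|^2$, so (\ref{test}) gives $|\int M:\nabla Y|\lesssim\mathcal E+J$. Direct differentiation shows that
$$
\frac{\sigma\,\hat z\cdot e-M\hat z\cdot e}{|z|}=2(\hat z\cdot e)\frac{\sigma-M\hat z\cdot\hat z}{|z|}-M:\nabla Y .
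$$
Integrating in $x$ we obtain $\|Z\|_\infty\lesssim\mathcal E+J$.

Now let primes denote values at $y$. After symmetrization in $x$ and $y$,
$$
\int M:\nabla Z=\iint\frac{\sigma\sigma'-M:M'-\sigma'M\hat z\cdot\hat z-\sigma M'\hat z\cdot\hat z+2M\hat z\cdot M'\hat z}{|z|^2}\,dx\,dy .
$$
The numerator is bilinear in $M,M'$. For $M=\xi\otimes\xi$ and $M'=\eta\otimes\eta$ it is the Gram determinant of $\xi,\eta,\hat z$. Hence $\int M:\nabla Z\ge0$. On the other hand, by (\ref{law}),
$$
\dv Z=\big(\rho+\tfrac14\Delta\rho+h\big)*|z|^{-2}-\sum_lg_l*\frac{z_l}{|z|^2}.
$$
Inserting this in (\ref{test}) and using Plancherel's theorem we get
$$
\int|k|\big(1-\tfrac14|k|^2\big)|\hat\rho|^2\,dk\lesssim\mathcal E\|Z\|_\infty+\mathcal E\int|\hat\rho|\lesssim\mathcal E(\mathcal E+J).
$$
Since $|k|\le1$ on the support of $\hat\rho$, this proves (\ref{inter}).

\emph{Step 4: interpolation.} Let $\rho_t$ be the Littlewood--Paley piece of $\rho$ at the dyadic frequency $t\lesssim1$. Then $\|\rho_t\|_2\lesssim t^{-1/2}\mathcal E$ by (\ref{inter}), and $\|\rho_t\|_\infty\lesssim t^2\mathcal E$ by the bound on balls. Thus $\|\rho_t\|_{q/2}\lesssim t^{2-10/q}\mathcal E$, which is summable for $q>5$. We conclude that $\|\alpha\|_q^2\lesssim\sum e_n$.

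\emph{Step 5: weights.} Apply the last inequality to the family $w_nv_n$. For $|m-n|\le3$ we have $|w_n-w_m|\lesssim w_n^{-1}1_{|n|\le R+3}$. So this family satisfies the hypothesis with $\delta_n$ replaced by $C(w_n\delta_n+w_n^{-1}\alpha_n^*1_{|n|\le R+3})$. Therefore
$$
\|w\alpha\|_q^2\lesssim\sum w_n^2e_n+\sum_{|n|\le R+6}\alpha_n^2,
$$
and the last sum was bounded in Step 2.
\end{proof}

\section{Spectral theory of the operators $X_A$ and $S_A$}

The main result of the paper is the following.

\begin{theorem}\label{main}
There is $\eps_0>0$, depending only on $\k$, with the following properties.

(i) If $\|F\|_*\le\eps_0$, then $X_A$ and $S_A$ are selfadjoint, $X_A\cong X_0$ and $S_A\cong S_0$.

(ii) If $F$ satisfies (\ref{H}), then $X_A$ and $S_A$ are selfadjoint and
$$
X_A\cong X_0\oplus N,\qquad S_A\cong S_0\oplus N'
$$
with compact selfadjoint operators $N,N'$. In particular, there is no singular continuous spectrum.

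(iii) If in addition $\|F1_{|x|>R_0}\|_*\le\eps_0$ for some $R_0$, then $N$ and $N'$ act in finite dimensional spaces.
\end{theorem}

\begin{remark}
Part (i) applies if $\|F\|_{3/2}$ or $\sup|x|^2|F|$ is small. Part (ii) applies if $|F|\le C\la x\ra^{-2}$ with any $C$. Part (iii) applies to every $F\in L^{3/2}$ and to every bounded $F=o(|x|^{-2})$.
\end{remark}

The proof begins with the construction of nearly parallel frames. For a map $E$ with values in ${\rm End}\,\g$ let $|E|$ be the operator norm, and put $D_jE=\partial_jE+(\ad A_j)E$. Then
\begin{equation}\label{leib}
\partial_j(E^*u)=E^*D_ju+(D_jE)^*u .
\end{equation}
A \emph{frame} on a ball $B$ is such a map of class $W^{1,2}$ with $|E|\le1$. Its \emph{defect} is $\|DE\|_{2,B}+\|E^*E-1\|_{2,B}$. By the polar decomposition, $E(x)$ lies within $|E^*E-1|=|EE^*-1|$ of a unitary operator.

\begin{lemma}\label{frame}
Every ball $B$ carries a frame of defect at most $C\|F\|_{6/5,B}$. If two frames $E,E'$ on $B$ have defect at most $\beta$, then $\|E^*-UE'^*\|_{2,B}\le C\beta$ for some constant unitary $U$. Here $C$ depends only on $\k$ and the radius of $B$.
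\end{lemma}

\begin{proof}
Put $\mathcal IG(x)=\int_B|x-y|^{-2}|G(y)|dy$. This operator is bounded in $L^1(B)$ and from $L^{6/5}(B)$ to $L^2(B)$. The substitution $y=x+t(z-x)$ shows that the integral of $|G|$ over the segment $[z,x]$, averaged over $z\in B$, is at most $C\mathcal IG(x)$.

Assume first that $A$ is smooth, and let $\tau(x,z)$ be the parallel transport along $[z,x]$. The usual formula for a connection in the radial gauge gives $|D_x\tau(x,z)|\lesssim\int_{[z,x]}|F|$. So there is $z_0\in B$ such that the unitary frame $E_0=\tau(\cdot,z_0)$ satisfies $\|DE_0\|_{1,B}\lesssim\|F\|_{1,B}$. Define
$$
E(x)=\frac1{|B|}\int_B\tau(x,z)E_0(z)\,dz .
$$
Then $|E|\le1$ and $|DE|\lesssim\mathcal IF$, whence $\|DE\|_{2,B}\lesssim\|F\|_{6/5,B}$. Since $|\tau(x,z)E_0(z)-E_0(x)|\lesssim\int_{[z,x]}|DE_0|$, we also have $|E-E_0|\lesssim\mathcal I(DE_0)$. Thus $\|E^*E-1\|_{1,B}\lesssim\|F\|_{1,B}$. As $|\nabla(E^*E)|\lesssim|DE|$, the Poincar\'e inequality completes the bound on the defect. For general $A$, approximate it in $W^{1,2}(B)$ by smooth connections and take a weak limit of the frames in $W^{1,2}(B)$.

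For the second claim note that $\|\nabla(E^*E')\|_{2,B}\lesssim\beta$, and that $E^*E'$ is within $C\beta$ in $L^2$ of a map with unitary values. Hence $\|E^*E'-U\|_{2,B}\lesssim\beta$ for a constant unitary $U$. Finally, $E^*-UE'^*=(E^*E'-U)E'^*+E^*(1-E'E'^*)$.
\end{proof}

By (\ref{Y}) it is enough to study $X_A$ and $H_A$, and we treat them together. From now on $T$ is either of these operators, $\omega\in\Dom(T)$, and $\Psi=(\omega,\phi)$. Here $\phi$ is the pressure of $\omega$ if $T=X_A$, and $\phi=0$ if $T=H_A$. For admissible $A$ we have in both cases
\begin{equation}\label{graph}
\|D\Psi\|\le C_\Lambda(\|\omega\|+\|T\omega\|).
\end{equation}
Put
$$
\Gamma_\lambda=\|(T-\lambda)\omega\|\big(\|\omega\|+\|(T-\lambda)\omega\|\big),\qquad a_n=\|\Psi\|_{6,Q_n},\qquad c_n=\|F\|_{4/3,Q_n}.
$$
We fix the exponents
$$
p=\tfrac{80}{53},\qquad q=\tfrac{16}3,\qquad s=\tfrac{20}3 .
$$
They satisfy $p>\frac32$, $5<q<6<s$ and $\frac1p+\frac1q+\frac1s=1$. Interpolation between $L^{4/3}$ and $L^\infty$ gives $\|c\|_p\lesssim\|c\|_{\ell^{3/2,\infty}}\lesssim\|F\|_*$.

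\begin{lemma}\label{key}
For every $\Lambda$ there is $\eps(\Lambda)>0$ such that the following holds. Let $A$ be $\Lambda$-admissible and let $\|c1_{|n|\ge\varrho}\|_p\le\eps(\Lambda)$. Then for all $\omega\in\Dom(T)$ and $R\ge1$
$$
\|a\|_q^2\lesssim\Gamma_1+\kappa^2,\qquad\int_{B(R)}|\omega|^2\lesssim R\Gamma_1+\kappa^2+\|d_A\phi\|^2 .
$$
Here $\kappa=0$ if $\varrho=0$, and $\kappa=\|\Psi\|_{2,B(\varrho')}$ otherwise. The radius $\varrho'$ and the constants depend only on $\k$, $\Lambda$ and $\varrho$.
\end{lemma}

\begin{proof}
Let $f=(T-1)\omega$. With a number $L\ge10$ to be chosen, put
$$
b_n=\sum_{|m-n|\le4L}c_m,\qquad\delta_n=b_n\|\Psi\|_{2,B_n(3L)}+\|f\|_{2,B_n(3L)} .
$$

\emph{Step 1: local solutions.} In this step $O(\delta_n)$ denotes a function whose $L^1$ norm on the ball in question is at most $C_L\delta_n$. Let $E_n$ be the frame on $B_n(2L)$ given by Lemma \ref{frame}, and put $\tilde\omega=E_n^*\omega$ and $\tilde\phi=E_n^*\phi$.

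Let $T=X_A$. By (\ref{leib}),
$$
\curl\tilde\omega-d\tilde\phi-\tilde\omega=r,\qquad\dv\tilde\omega=r_0,\qquad r,r_0=O(\delta_n).
$$
Hence $\Delta\tilde\phi=-r_0-\dv r$. The fundamental solutions of $\Delta$ and $\Delta+1$ are locally integrable together with their gradients. Subtracting a convolution, we find a harmonic $\phi_n$ on $B_n(2L)$ with $\tilde\phi-\phi_n=O(\delta_n)$. The same equations give
$$
(\Delta+1)(\tilde\omega+d\phi_n)=dr_0-\curl r-r-d(\tilde\phi-\phi_n).
$$
So there is a solution $v_n$ of $(\Delta+1)v_n=0$ on $B_n(2L)$ with
\begin{equation}\label{approx}
\tilde\omega+d\phi_n-v_n=O(\delta_n).
\end{equation}

If $T=H_A$, then
$$
(\Delta+1)\tilde\omega=-E_n^*f+\sum_j(D_jE_n)^*D_j\omega+\sum_j\partial_j\big((D_jE_n)^*\omega\big).
$$
By (\ref{cacc}), $D\omega$ is bounded in $L^2(B_n(2L+3))$ by the norms of $\omega$ and $f$ in $L^2(B_n(3L))$. So (\ref{approx}) holds with $\phi_n=0$. In this case $C_L$ may also depend on a bound for $\|F\|_*$.

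Let $|m-n|\le3$. Since $B_m(2L)\subset B_n(2L+3)$, the errors attached to $m$ are $O(\delta_n)$ too. Lemma \ref{frame} gives a unitary $U$ with $E_n^*\Psi-UE_m^*\Psi=O(\delta_n)$ on $B_n(3)$. The harmonic function $\phi_n-U\phi_m$ is then $O(\delta_n)$ on $B_n(3)$, and so is its gradient on $B_n(2)$. Hence $v_n-Uv_m=O(\delta_n)$ on $B_n(2)$.

Put $\alpha_n=\|v_n\|_{1,Q_n}$ and $\beta_n=\|\omega\|_{1,Q_n}$. We bound $d\phi_n$ on $Q_n$ in two ways. The interior gradient estimate bounds it by $CL^{-4}\|\phi_n\|_{1,B_n(L)}$. Alternatively, $d\phi_n=\zeta*d\phi_n$ for a radial mollifier $\zeta$ supported in $B(1)$, while $d\tilde\phi=E_n^*d_A\phi+O(\delta_n)$. Thus (\ref{approx}) gives, with an absolute $C$,
\begin{equation}\label{ab}
|\alpha_n-\beta_n|\le C\min\big\{L^{-4}\|\phi\|_{1,B_n(L)},\ \|d_A\phi\|_{2,B_n(2)}\big\}+C_L\delta_n .
\end{equation}
Since $b\in\ell^3$ and $\Psi\in L^6$, formulas (\ref{graph}) and (\ref{ab}) imply
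\begin{equation}\label{l2}
\|\alpha\|_2+\|\delta\|_2\le C_{L,\Lambda}(\|\omega\|+\|f\|).
\end{equation}
So Proposition \ref{patch} applies. Writing $\mathcal N=\|w\alpha\|_q+\|w\delta\|_2$, we get
\begin{equation}\label{N}
\mathcal N^2+\sum_{|n|\le R}\alpha_n^2\le C_L\sum w_n^2\delta_n(\alpha_n^*+\delta_n).
\end{equation}

\emph{Step 2: the pressure.} Let $[x]$ denote either of the norms $\|x\|_q$ and $\|wx\|_s$. For every sequence $c$, uniformly in $R$,
\begin{equation}\label{kernel}
\Big[\sum_m\la n-m\ra^{-1}c_mx_m\Big]\lesssim\|c\|_{\ell^{3/2,\infty}}[x].
\end{equation}
Indeed, $\la n\ra^{-1}\in\ell^{3,\infty}$, so the Lorentz space inequalities show that this operator is bounded in $\ell^t$ for $3<t<\infty$. By (\ref{w}), the weight adds the kernel $\la n-m\ra^{-1/2}\la m\ra^{-1/2}c_m$. Here $\la n\ra^{-1/2}\in\ell^{6,\infty}$ and $\la m\ra^{-1/2}c_m\in\ell^{6/5,\infty}$, so this kernel is bounded in $\ell^t$ for $6<t<\infty$.

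From (\ref{press}) and H\"older's inequality we have
$$
\|\phi\|_{1,Q_n}\lesssim\sum_m\la n-m\ra^{-1}c_m\|\omega\|_{4,Q_m},\qquad\|\omega\|_{4,Q_m}\le a_m^{9/10}\beta_m^{1/10}.
$$
Combine this with (\ref{kernel}) and with (\ref{loc}) for $\Psi$. Since the sequence $\|\omega\|_{4,Q_m}$ is in $\ell^2$, we see first that $[a]<\infty$. We then obtain
$$
[a]\le C_\Lambda\big([\beta]+[a]^{9/10}[\beta]^{1/10}+[\delta]\big).
$$
Hence $[a]\le C_\Lambda([\beta]+[\delta])$ with a constant independent of $L$. By (\ref{ab}) and (\ref{w}), $[\beta]\le[\alpha]+CL^{-1/2}[a]+C_L[\delta]$. We now fix $L=L(\Lambda)$ so large that the middle term is absorbed. This gives
\begin{equation}\label{aN}
\|a\|_q+\|wa\|_s\le C_\Lambda\mathcal N .
\end{equation}

\emph{Step 3: conclusion.} Split $\delta=\delta'+\delta''+\delta'''$ into the contributions of the $c_m$ with $|m|\ge\varrho$, of the $c_m$ with $|m|<\varrho$, and of $f$. With $1/q'=1/p+1/s$ we have
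$$
\|w\delta'\|_{q'}\le C_\Lambda\eps(\Lambda)\|wa\|_s,\qquad\|w\delta''\|_{q'}\le C_{\Lambda,\varrho}\kappa,\qquad\|\delta'''\|_2\le C_\Lambda\|f\|.
$$
Also $\|w(\alpha^*+\delta)\|_q\lesssim\mathcal N$ and $w^2\le R$. By (\ref{aN}) and (\ref{l2}), the right side of (\ref{N}) is therefore at most
$$
C_\Lambda\eps(\Lambda)\mathcal N^2+C_{\Lambda,\varrho}\kappa\mathcal N+C_\Lambda R\Gamma_1 .
$$
For small $\eps(\Lambda)$ we get $\mathcal N^2+\sum_{|n|\le R}\alpha_n^2\lesssim R\Gamma_1+\kappa^2$. The case $R=1$ and (\ref{aN}) give the first assertion.

For the second, apply (\ref{loc}) to $(\omega,0)$ with $G=|d_A\phi|+|f|$, and use (\ref{ab}). The result is
\begin{equation}\label{om}
\|\omega\|_{2,Q_n}\lesssim\alpha_n^*+\delta_n^*+\|d_A\phi\|_{2,B_n(5)} .
\end{equation}
It remains to sum the squares over $|n|\le R+1$ and to use the previous bound with $R+4$ in place of $R$.
\end{proof}

Below, $I$ is a compact interval contained in $\R\setminus\{0\}$ if $T=X_A$, and in $(0,\infty)$ if $T=H_A$. We call $I$ \emph{regular} if $\|\omega\|_6^2\le C\Gamma_\lambda$ for all $\lambda\in I$ and $\omega\in\Dom(T)$.

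\begin{lemma}\label{reg}
Let $A$ be admissible. On a regular interval the spectrum of $T$ is absolutely continuous and has infinite multiplicity almost everywhere.
\end{lemma}

\begin{proof}
If $T=X_A$, put $P=P_A$ and $\mathcal C=\curl C_c^\infty$. If $T=H_A$, put $P=1$ and $\mathcal C=C_c^\infty$. Let $T_0$ be the corresponding operator for $A=0$. For $\omega$ in the range of $\E_T(I')$ and $\lambda\in I'\subset I$ we have $\Gamma_\lambda\lesssim|I'|\|\omega\|^2$. By duality,
\begin{equation}\label{ST}
\|\E_T(I')Ph\|^2\lesssim|I'|\,\|h\|_{6/5}^2,\qquad h\in L^2\cap L^{6/5}.
\end{equation}
This gives absolute continuity.

Since $c_n\to0$, there are disjoint balls $B_{x_j}(j)$ carrying frames $E_j$ whose defects tend to zero. For $h\in C_c^\infty$ and large $j$ put $h^j=E_jh(\cdot-x_j)$. Then
$$
\|h^j\|\to\|h\|,\qquad\|D_kh^j-(\partial_kh)^j\|\to0,\qquad\int|F||h^j|^2\to0 .
$$
For $h\in\mathcal C$ these facts and (\ref{cd}) give $(1-P)h^j\to0$. Integrating by parts and using (\ref{graph}), we get, uniformly in $\omega$,
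$$
\la T\omega,h^j\ra=\la\omega,(T_0h)^j\ra+o(1)(\|\omega\|+\|T\omega\|).
$$
Hence $(T-z)^{-1}P((T_0-z)h)^j-Ph^j\to0$ for nonreal $z$. The Fourier transform shows that $(T_0-z)\mathcal C\subset\mathcal C$ is dense in the space of $T_0$. By approximation,
$$
\la(T-z)^{-1}Ph^j,Ph^j\ra\to\la(T_0-z)^{-1}h,h\ra,\qquad h\in\mathcal C .
$$
So the spectral measures of $Ph^j$ converge vaguely to the spectral measure of $h$ for $T_0$.

The $h^j$ have disjoint supports, so (\ref{ST}) shows that Lemma \ref{mult} applies to the vectors $Ph^j$. If $T$ has finite multiplicity on $\Sigma\subset I$, it follows that $\E_{T_0}(\Sigma)h=0$ for all $h\in\mathcal C$. Therefore $|\Sigma|=0$.
\end{proof}

\begin{proof}[Proof of part (i) of Theorem \ref{main}]
For small $\eps_0$ all the connections $A^\lambda$ are $1$-admissible and satisfy the hypothesis of Lemma \ref{key} with $\varrho=0$. Since $\|\omega\|_6\le\|a\|_q$, every interval $I$ is regular. Moreover $\Ker H_A=0$, and $\Ker X_A=0$ because (\ref{adm}) holds without its last term. By Lemma \ref{reg}, $X_A$ and $H_A$ have Lebesgue spectrum of infinite multiplicity on $\R$ and $(0,\infty)$, respectively. The same is true of $X_0$ and $H_0$. Together with (\ref{Y}) this proves the claim.
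\end{proof}

\begin{proof}[Proof of part (ii) of Theorem \ref{main}]
Write $F=F_1+F_2$ with $F_1=F1_{|F|>t}$ and $t\ge1$. Then $\|F_1\|_{3/2}\to0$ as $t\to\infty$, and $F_2\in L^r$ for all $r>3/2$. The sequence $c^\lambda$ attached to $A^\lambda$ satisfies
$$
\|c^\lambda1_{|n|\ge\varrho}\|_p\le\|F_1\|_{3/2,\Omega}+|\lambda|^{3/p-2}\|F_2\|_{p,\Omega},\qquad\Omega=\{|\lambda x|\ge\varrho-1\}.
$$
For $|\lambda|\ge1$ the connections $A^\lambda$ are admissible with one $\Lambda$, and $3/p<2$. So Lemma \ref{key} applies with $\varrho=0$ for all large $|\lambda|$. Hence the eigenvalues of $T$ form a bounded set.

Now fix an interval $I$. Constants may depend on $A$ and $I$. Lemma \ref{key} applies, with the same $\Lambda$ and $\varrho$, to all the rescaled connections that correspond to points of $I$. The sequence $\|F\|_{3/2,Q_n}$ lies in $\ell^{8/5}$. So (\ref{cd}) and H\"older's inequality give
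\begin{equation}\label{Fw}
\|d_A\phi\|^2\lesssim\int|F||\omega|^2\lesssim\|a\|_q^2 .
\end{equation}
Undoing the dilation, we find a ball $B$ such that, with $\kappa=\|\Psi\|_{2,B}$,
\begin{equation}\label{lap}
\|a\|_q^2\lesssim\Gamma_\lambda+\kappa^2,\qquad\int_{B(R)}|\omega|^2\lesssim R\Gamma_\lambda+\kappa^2,\qquad\lambda\in I,\ R\ge1 .
\end{equation}

In particular, eigenvectors with eigenvalues in $I$ satisfy $\|\omega\|\lesssim\kappa$. By (\ref{graph}) the map $\omega\mapsto\Psi|_B$ is compact from $\Dom(T)$ to $L^2(B)$. So there is no infinite orthonormal sequence of such eigenvectors. Thus the pure point part of $T$ is a compact operator.

Suppose that $I$ contains no eigenvalue. We claim that $\kappa^2\lesssim\Gamma_\lambda$ on $I$. Otherwise there are $\lambda_k\to\lambda\in I$ and $\omega_k$ with $\kappa=1$ and $\Gamma_{\lambda_k}\to0$. By (\ref{lap}), (\ref{loc}) and (\ref{Fw}), the $\Psi_k$ are bounded in $W^{1,2}_{loc}$ and the $\phi_k$ are bounded in $\dot\W_A$. A subsequence converges in $L^2_{loc}$ to some $\Psi=(\omega,\phi)\ne0$ with $\phi\in\dot\W_A$. The second bound in (\ref{lap}) gives $\int_{B(R)}|\omega|^2\lesssim1$ for every $R$, so $\omega\in L^2$.

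If $T=X_A$, then $\Dir_A\Psi=(\lambda\omega,0)$. By Lemma \ref{ell}(i), $\omega\in\Dom(X_A)$, its pressure is $\phi$, and $X_A\omega=\lambda\omega$. If $T=H_A$, then (\ref{cacc}) gives $\omega\in\Dom(H_A)$ and $H_A\omega=\lambda\omega$. Since $\lambda$ is not an eigenvalue, $\Psi=0$ in both cases. This contradiction proves the claim.

On intervals without eigenvalues we thus have
\begin{equation}\label{smooth}
\|a\|_q^2+\sup_{R\ge1}\frac1R\int_{B(R)}|\omega|^2\lesssim\Gamma_\lambda .
\end{equation}
These intervals are regular, and they cover the spectrum of $T_0$ up to a countable set. By Lemma \ref{reg}, the continuous part of $T$ is unitarily equivalent to $T_0$.
\end{proof}

For part (iii) we must keep eigenvalues from accumulating at zero. After rescaling, the large part of the curvature then concentrates at the origin. The following inequality is insensitive to this. Its proof uses the refinement of Kato's inequality for spinors (compare \cite{FL}).

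\begin{lemma}\label{hardy}
For compactly supported $\Phi\in\W_A$ we have, with an absolute constant,
$$
\|\Phi\|^2+\|D(|x|\Phi)\|^2\lesssim\||x|\Dir_A\Phi\|^2+\int|F||x|^2|\Phi|^2 .
$$
\end{lemma}

\begin{proof}
Apply (\ref{weitz}) to $\Phi$ and $|x|^2\Phi$. Since $\int x\cdot\nabla|\Phi|^2=-3\|\Phi\|^2$, we get
$$
\||x|D\Phi\|^2-3\|\Phi\|^2\le\||x|\Dir_A\Phi\|^2+2\||x|\Dir_A\Phi\|\|\Phi\|+C\int|F||x|^2|\Phi|^2 .
$$
The same identity gives $\|\Phi\|\le\frac23\||x|D_r\Phi\|$, where $D_r$ is the radial part of $D$. If $D_\perp$ is the tangential part, then $|D_r\Phi|\le\sqrt2|D_\perp\Phi|+|\Dir_A\Phi|$. Hence $|D_r\Phi|^2\le\frac52|D_\perp\Phi|^2+5|\Dir_A\Phi|^2$, that is, $|D_r\Phi|^2\le\frac57|D\Phi|^2+\frac{10}7|\Dir_A\Phi|^2$. Therefore
$$
3\|\Phi\|^2\le\tfrac{20}{21}\||x|D\Phi\|^2+2\||x|\Dir_A\Phi\|^2 .
$$
Substituting this in the first inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of part (iii) of Theorem \ref{main}]
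For some $t$ we have $|F|\le V+t1_{B(R_0)}$ with $\|V\|_*\le2\eps_0$. If $X_A\omega=0$, then (\ref{weitz}) gives $\|D\Psi\|^2\lesssim t\|\Psi\|_{2,B(R_0)}^2$. So $\Ker X_A$ is finite dimensional by Rellich's theorem.

It now suffices to prove that eigenvectors of $T$ with small nonzero eigenvalues satisfy
\begin{equation}\label{goal}
\|\omega\|\lesssim\kappa:=t^{1/2}R_0\|\Psi\|_{2,B(R_0)} .
\end{equation}
The compactness argument of part (ii) then shows that they span a finite dimensional space. In the rest of the proof all implied constants are absolute.

Rescale so that the eigenvalue becomes $1$, and put $\tau=tR_0^2$. Then $|F|\le V+\tau\ell^{-2}1_{B(\ell)}$, where $\ell$ tends to zero with the eigenvalue, and (\ref{goal}) keeps its form with $\kappa=\tau^{1/2}\|\Psi\|_{2,B(\ell)}$. We have $\|\ell^{-2}1_{B(\ell)}\|_{4/3}=C\ell^{1/4}$. So we may assume that $\ell<1$ and $\|c\|_{\ell^{3/2,\infty}}\lesssim\eps_0$.

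We use Step 1 of the proof of Lemma \ref{key} with $L=10$ and $f=0$. The constants in (\ref{ab}) and (\ref{N}) are then absolute. Put $\tilde a_n=\|\Psi\|_{2,Q_n}$. Two estimates will replace Step 2.

The first is
\begin{equation}\label{loc0}
\tilde a_n\lesssim\|\Psi\|_{1,B_n(8)}+\kappa1_{|n|<3}.
\end{equation}
For $T=H_A$ this follows from (\ref{loc}). It also follows from (\ref{loc}) for $T=X_A$ and $|n|\ge3$: there $|F|\le V$ on $B_n(2)$, so the constant is absolute. In the remaining case take a cutoff $\chi\in C_c^\infty(B(5))$ equal to $1$ on $B(4)$, and apply Lemma \ref{hardy} to $\chi^3\Psi$. The term containing $V$ is absorbed by (\ref{sob}), and we obtain
$$
\|\chi^3\Psi\|+\||x|\chi^3\Psi\|_6\lesssim\||x|\chi^2\Psi\|+\kappa\lesssim\||x|\chi^3\Psi\|_6^{3/5}\|\Psi\|_{1,B(5)}^{2/5}+\kappa .
$$
This proves (\ref{loc0}).

The second estimate is
\begin{equation}\label{press0}
\|\phi\|_{1,Q_n}\lesssim\sum_m\la n-m\ra^{-1}\delta_m .
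\end{equation}
To see it, take $\zeta\in C_c^\infty(B(2))$ with $\zeta\ge1_{B(1)}$. On $B_n(3)$ the function $|\phi|$ is within $C\delta_n$ in $L^1$ of the subharmonic function $|\phi_n|$. Hence $\Delta(\zeta*|\phi|)\ge-C\delta_n$ on $Q_n$. Since $\zeta*|\phi|$ vanishes at infinity, the maximum principle gives (\ref{press0}).

By (\ref{kernel}) with $b$ in place of $c$, the right side of (\ref{press0}) has norm $\|w\,\cdot\,\|_s$ at most $C\eps_0\|w\tilde a\|_s$. Thus (\ref{loc0}), (\ref{ab}) and (\ref{N}) give
$$
\|w\tilde a\|_s\lesssim\mathcal N+\kappa+\eps_0\|w\tilde a\|_s,\qquad
\mathcal N^2+\sum_{|n|\le R}\alpha_n^2\lesssim\eps_0\|w\tilde a\|_s\,\mathcal N .
$$
All terms are finite for each $R$. Taking $\eps_0$ small and letting $R\to\infty$, we get $\|\alpha\|_2+\|\delta\|_2+\|\tilde a\|_s\lesssim\kappa$. For $|n|\ge7$ the constant in (\ref{om}) is absolute. Therefore
\begin{equation}\label{almost}
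\|\omega\|\lesssim\kappa+\|d_A\phi\|_{2,\{|x|>2\}} .
\end{equation}
This is (\ref{goal}) if $T=H_A$.

If $T=X_A$, let $\chi$ be a smooth function equal to $0$ on $B(1)$ and to $1$ outside $B(2)$. We know that $\|\Psi\|_{2,B(2)}\lesssim\kappa$. So (\ref{weitz}) gives $\|D(\chi\Psi)\|\lesssim\|\omega\|+\kappa$. Since $\la d_A\phi,d_A(\chi^2\phi)\ra=\la\curl_A\omega,d_A(\chi^2\phi)\ra$, formulas (\ref{cacc}) and (\ref{cd}) give
$$
\|D(\chi\phi)\|^2\lesssim\int V|\chi\Psi|^2+\kappa^2\lesssim\eps_0\|\omega\|^2+\kappa^2 .
$$
Inserting this in (\ref{almost}) we obtain (\ref{goal}).
\end{proof}

\section{Scattering theory for short range connections}

Existence of the wave operators depends on the gauge, so it requires a condition on $A$ itself.

\begin{theorem}\label{wave}
Let $F$ satisfy (\ref{H}), and let $|A(x)|\le m(|x|)$, where $m$ is bounded, nonincreasing and integrable on $(0,\infty)$. Then

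(i) The wave operators $W_\pm=\text{\rm s-}\lim_{t\to\pm\infty}e^{itS_A}e^{-itS_0}$ exist. They are isometries onto the orthogonal complement of the eigenvectors of $S_A$.

(ii) Their restrictions $U_\pm$ to $\Ker\dv$ are isometries onto the orthogonal complement in $\Ker\dv_A$ of the eigenvectors of $X_A$, and $X_AU_\pm=U_\pm X_0$.

(iii) If $\|F\|_*\le\eps_0$, then $W_\pm$ and $U_\pm$ are unitary.
\end{theorem}

\begin{proof}
Note that $m(|x|)\lesssim\la x\ra^{-1}$. Let $\Theta=(\omega+d_A\psi,u)\in\Dom(S_A)$, where $\omega\in\Dom(X_A)$ has pressure $\phi$. Let $\Phi\in\Dom(S_0)$, and define $\Xi=S_0^{-1}\Phi$ by the Fourier transform. Then $\|\nabla\Xi\|=\|\Phi\|$ and $\Xi\in\dot\W_A$. We mark the 1-form and 0-form components by superscripts. Integration by parts gives
$$
\la S_A\Theta,\Phi\ra-\la\Theta,\Dir_A\Phi\ra=-\la d_A\phi,\Phi^1\ra-\la d_A\psi,\curl_A\Phi^1\ra .
$$
In the first term on the right substitute $\Phi^1=\curl_A\Xi^1-d_A\Xi^0+O(m|\Xi|)$, and use $\la d_A\phi,d_A\Xi^0\ra=\la\curl_A\omega,d_A\Xi^0\ra$. By (\ref{cd}) and (\ref{sob}) we obtain
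$$
|\la S_A\Theta,\Phi\ra-\la\Theta,S_0\Phi\ra|\lesssim\|G\Theta\|\|G_0\Phi\|,
$$
where
$$
G\Theta=\big(m^{1/2}\Theta,\ |F|^{1/2}\omega,\ |F|^{1/2}\psi\big),\qquad
G_0\Phi=\big((m+|F|)^{1/2}\Phi,\ (m^2+|F|)^{1/2}\Xi\big).
$$
By (\ref{sob}) and (\ref{graph}), $G$ is $S_A$-bounded and $G_0$ is $S_0$-bounded.

Let $I$ be a compact interval containing neither $0$ nor an eigenvalue of $S_A$. Let $\Theta$ be a unit vector in the range of $\E_{S_A}(I')$, where $I'\subset I$. Then $\omega$ lies in the spectral subspace of $X_A$ for $I'$. The functions $u$, $\psi$ and $H_A\psi$ lie in the spectral subspace of $H_A$ for $\{\lambda^2:\lambda\in I'\}$ and have bounded norms. For each of these four vectors the left side of (\ref{smooth}) is therefore $O(|I'|)$.

By (\ref{cacc}) we also have $\int_{B(R)}|d_A\psi|^2\lesssim\int_{B(2R)}(|\psi|^2+|H_A\psi|^2)$ for $R\ge1$. Hence $\int_{B(R)}|\Theta|^2\lesssim R|I'|$. Since $\sum_{k\ge0}2^km(2^k)<\infty$, this gives $\|m^{1/2}\Theta\|^2\lesssim|I'|$. The other two components of $G\Theta$ are bounded by the second inequality in (\ref{Fw}). Thus $G$ is $S_A$-smooth on $I$.

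In the same way, (\ref{smooth}) for $H_0$, applied to the components of $\Phi$ and $\Xi$, shows that $G_0$ is $S_0$-smooth on $I$. Part (i) now follows from Proposition \ref{KL} and Theorem \ref{main}(ii).

For (ii), extend $P_A$ and $P_0$ by zero on $\mathcal H^0$. It suffices to prove that $P_AW_\pm=W_\pm P_0$. This follows if $(P_A-P_0)e^{-itS_0}\Phi\to0$ whenever $\hat\Phi\in C_c^\infty(\R^3\setminus\{0\})$. The 1-form component of $e^{-itS_0}\Phi$ equals $\curl\xi_t+d\eta_t$, where $\xi_t$ and $\eta_t$ are free waves. They are bounded in $L^2$ and tend to zero uniformly. By (\ref{cd}),
$$
\|(1-P_A)\curl\xi_t\|+\|P_Ad\eta_t\|\lesssim\||F|^{1/2}\xi_t\|+\|m\xi_t\|+\|m\eta_t\| .
$$
The right side tends to zero because $|F|+m^2\in L^{3/2}+L^2$. This proves (ii). Part (iii) follows from Theorem \ref{main}(i).
\end{proof}

\begin{remark}
If also $|x||F|$ is bounded, then $\curl_Ad_A\psi\in L^2$ for all $\psi\in\dot\W_A$ by Hardy's inequality. Lemma \ref{ell}(i) then gives $\Dom(S_A)=\Dom(S_0)$. So all the conclusions of \cite{Se} hold under (\ref{old}) with any $\nu>1$, in the gauge in which (\ref{old}) is satisfied.
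\end{remark}

\section{Sharpness of the main result}\label{sharp}

We finish with three examples. The first two show that the decay conditions in Theorems \ref{main}(i) and \ref{wave} cannot be relaxed. The third shows that the matrix $N$ need not be zero.

\begin{theorem}
(i) Let $0\le\nu<1$ and $\eps>0$. There is a smooth connection satisfying (\ref{old}) with $\Ker X_A\ne0$. For every $r\in[1,\infty]$ other than $3/2$ there is also a smooth connection with $\|F\|_r<\eps$ and $\Ker X_A\ne0$.

(ii) Let $m$ be positive, bounded and nonincreasing, with $\int_0^\infty m=\infty$. There is a smooth flat connection with $|A|\le m(|x|)$ for which $W_\pm$ do not exist.

(iii) For every real $\lambda\ne0$ there is $A\in C_c^\infty$ such that $\lambda$ is an eigenvalue of $X_A$.
\end{theorem}

\begin{proof}
Choose $\xi\in\k$ and a nonzero $v\in\g$ with $[\xi,v]=-iv$.

(i) Loss and Yau \cite{LY} found a smooth real field $\mathbf a$ with $|\mathbf a|=3\la x\ra^{-2}$ and $|\curl\mathbf a|=12\la x\ra^{-4}$ such that $\sum\sigma_j(\partial_j-i\mathbf a_j)$ has a nontrivial kernel in $L^2$. Here $\sigma_j$ are the Pauli matrices. Put $A=\mathbf a\,\xi$. The Clifford representation given by the $\gamma_j$ is a sum of two representations of the form $\pm i\sigma_j$. So $\Dir_A$ has a nonzero null vector $(\omega,\phi)\in\W_A$ with values in $\mathbb Cv$. Then $X_A\omega=0$, and $\omega\ne0$ because $d_A$ is injective.

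Every $A^\lambda$ has the same property. It satisfies (\ref{old}) for large $\lambda$, and its curvature has $L^r$ norm $|\lambda|^{3/r-2}\|F\|_r$.

(ii) Take a smooth $\theta$, constant near $0$, with $0\le\theta'\le m/|\xi|$ and with $\theta'\to0$, $\theta\to\infty$ at infinity. Put $A=\xi\,d(\theta(|x|))$. On forms with values in $\mathbb Cv$ we have $S_A=e^{i\theta(|x|)}S_0e^{-i\theta(|x|)}$. Let $\Phi\ne0$ be such a form of class $C_c^\infty$. By Huygens' principle, $e^{-itS_0}\Phi$ is supported where $||x|-|t||\le C$. Hence
$$
e^{itS_A}e^{-itS_0}\Phi=e^{-i\theta(|t|)}e^{i\theta(|x|)}\Phi+o(1),
$$
which has no limit.

(iii) By scaling it is enough to obtain one nonzero $\lambda$. We work in a subalgebra $\mathfrak{su}(2)\subset\k$, identified with $\R^3$ under the vector product. Write $r=|x|$, $n=x/r$ and $e_\perp=e-(n\cdot e)n$. With functions $k_1,k_2,k_3,\alpha,\beta,\chi$ of $r$, define forms by their values on a vector $e$:
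$$
A(e)=\frac{k_1-1}r\,n\times e+\frac{k_2}r\,e_\perp+k_3(n\cdot e)n,\qquad
\omega(e)=\beta e_\perp+\alpha(n\cdot e)n,\qquad\phi=\lambda\chi n .
$$
A direct computation gives
\begin{align*}
\dv_A\omega&=\Big(\alpha'+\frac{2(\alpha-k_1\beta)}r\Big)n,\\
\curl_A\omega(e)&=\frac{2k_2\beta}r(n\cdot e)n+\Big(\frac{k_2\alpha}r+k_3\beta\Big)e_\perp+\frac{k_1\alpha-(r\beta)'}r\,n\times e,\\
d_A\phi(e)&=\lambda\chi'(n\cdot e)n+\frac{\lambda\chi}r(k_1e_\perp-k_2\,n\times e).
\end{align*}
So the equation $\Dir_A(\omega,\phi)=(\lambda\omega,0)$ consists of the three relations
\begin{equation}\label{ks}
2k_1\beta=r\alpha'+2\alpha,\qquad2k_2\beta=\lambda r(\alpha+\chi'),\qquad rk_3\beta=\lambda r\beta+\lambda k_1\chi-k_2\alpha
\end{equation}
and of $(r\beta)'=k_1\alpha+\lambda k_2\chi$. If $\beta>0$, then (\ref{ks}) determines $k_1,k_2,k_3$. Multiplying the fourth relation by $2r\beta$, we see that it holds provided
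\begin{equation}\label{beta}
r^2\beta^2=\tfrac12r^2\alpha^2+\int_0^r\big(t\alpha^2+\lambda^2t^2\chi(\alpha+\chi')\big)dt .
\end{equation}

Choose a smooth $\chi<0$ on $(0,\infty)$, equal to $-r$ near $0$ and to $-r^{-2}$ for $r\ge1$. Put $\alpha=\tau-\chi'$, where $\tau\in C_c^\infty(1,2)$ is nonnegative, nonzero and small. There is a unique $\lambda>0$ for which the integral in (\ref{beta}), taken over $(0,\infty)$, vanishes.

The right side of (\ref{beta}) equals $r^2$ near $0$ and is positive on $(0,1]$. For $r\ge1$ it is at least $\frac12r^2\alpha^2-\int_r^\infty t\alpha^2dt$, with equality for $r\ge2$. This expression equals $r^{-4}$ for $r\ge2$, and it is close to $r^{-4}$ on $[1,2]$ because $\tau$ is small. Thus (\ref{beta}) defines a smooth $\beta>0$.

Near $0$ we have $\alpha=\beta=1$. For $r\ge2$ we have $\alpha=-2r^{-3}$ and $\beta=r^{-3}$. In both regions (\ref{ks}) gives $k_1=1$ and $k_2=k_3=0$, so $A\in C_c^\infty$. The forms $\omega$ and $\phi$ are smooth, and for $r\ge2$ they are homogeneous of degrees $-3$ and $-2$. Hence $\omega\in\Dom(X_A)$ and $X_A\omega=\lambda\omega$.
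\end{proof}

\end{document}
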